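\documentclass[journal,onecolumn]{IEEEtran}
\usepackage{amsmath,amsthm,amssymb,mathrsfs}
\usepackage[shortlabels]{enumitem}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}

\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\defeq}{\triangleq}
\newcommand{\DPhi}{D_{\Phi}}
\newcommand{\IPhi}{I_{\Phi}}
\newcommand{\wIPhi}{\widetilde{I}_{\Phi}}
\newcommand{\hIPhi}{\widehat{I}_{\Phi}}

\begin{document}

\title{A Short Proof of the Private-Randomness Dichotomy\\
for Max-$\Phi$-Mutual Information}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Wang and Gohari proved that if $\Phi$ is smooth and convex, $\Phi(0)<\infty$,
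and $t^2\Phi''(t)$ is concave, then max-$\Phi$-mutual information assisted by
private randomness is an affine function of Shannon's mutual information or is
always infinite. Their proof first finds an optimal auxiliary random variable
and then treats the two regimes separately. We give a direct proof that needs
no optimizer and covers both regimes with one telescoping sum. It applies to
every $\Phi(t)=ct\ln t+\Psi(t)$ with $c\geq0$, $\Psi$ convex, $\Psi(0)<\infty$
and $\Psi(t)=o(t\ln t)$, including total variation. We also give a short proof
of their optimizer theorem and closed-form expression, under the weaker
assumption that $t\Phi''(t)$ is nonincreasing.
\end{abstract}

\section{Introduction}

Shannon's mutual information does not change when each of two terminals is
given private randomness. Dependence measures built from other divergences can
behave differently, and it is natural to ask how large private randomness can
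make them.

For a convex function $\Phi$ and distributions $q\ll p$, the $\Phi$-divergence
of Ali and Silvey \cite{ali} and Csisz\'ar \cite{csiszar} is
\[
    \DPhi(q\|p)\defeq\sum_{x:\,p(x)>0}p(x)\,
    \Phi\left(\frac{q(x)}{p(x)}\right)-\Phi(1).
\]
It induces the $\Phi$-mutual information
$\IPhi(U;X)\defeq\DPhi(p_{UX}\|p_U\otimes p_X)$ \cite{ziv}. Wang and Gohari
\cite{wang,wangribbons} introduced the \emph{max-$\Phi$-mutual information}
\[
    \wIPhi(X;Y)\defeq\sup_{p_{U|XY}}J_\Phi(U;X,Y),
    \qquad
    J_\Phi(U;X,Y)\defeq\IPhi(U;X)+\IPhi(U;Y)-\IPhi(U;XY).
\]
In \cite{wang} they also defined its \emph{private-randomness-assisted} version
\[
    \hIPhi(X;Y)\defeq\sup\,\wIPhi(W_1X;W_2Y),
\]
with the supremum taken over all laws $p(x,y)p(w_1|x)p(w_2|y)$.

Their main result on these quantities is a dichotomy \cite[Theorem~15]{wang}.
If $\Phi(0)<\infty$ and $t^2\Phi''(t)$ is concave, then either
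\[
    \hIPhi(X;Y)=c_\Phi(\ln2)I(X;Y)+K_\Phi
\]
with constants determined by $\Phi$, or $\hIPhi\equiv+\infty$. They derive it
from a closed form for $\wIPhi$, which in turn comes from a description of an
optimal $U$ \cite[Theorem~13 and Corollary~14]{wang}. These last two results
also appear in \cite{wangribbons}. We know of no other proof of any of the
three.

This paper makes two contributions.
\begin{enumerate}[\rm (i)]
\item \emph{A direct proof of the dichotomy.}
The upper bound is data processing. For the lower bound, we let $U$ reveal
everything and give the terminals \emph{unequal} amounts of randomness.
Averaging over the size of the second terminal's randomness makes the loss
telescope. We never need to know that this $U$ is optimal, and we do not
distinguish cases. The argument extends to some functions for which the closed
form is false.

\item \emph{A short proof of the optimizer theorem.}
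We replace the convexity lemma behind \cite[Theorem~13]{wang} by a comparison
of the rescaled functions $\Phi(rt)/r$. This gives the theorem, including its
conditional form, whenever $t\Phi''(t)$ is nonincreasing.
\end{enumerate}
No result of \cite{wang} or \cite{wangribbons} is assumed. The other topics of
\cite{wang}, such as ribbons and strong data processing, are not treated here.

\subsection{Organization}

Section~\ref{sec:Phi-MI} records two elementary lemmas.
Section~\ref{sec:private} proves the dichotomy and compares the argument with
the original one. Section~\ref{sec:computation} and the appendix treat the
optimizer theorem, which plays no role in Section~\ref{sec:private}.

\subsection{Notations}

Every random variable has a finite alphabet, and $XY$ stands for the pair
$(X,Y)$. Inside an expectation, $p(X)$ is the mass function of $X$ evaluated
at $X$. We write $[n]\defeq\{1,\dots,n\}$, and $\delta_x$ is the point mass at
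$x$. Shannon's quantities $H$ and $I$ are in bits, so
$I_{t\ln t}=(\ln2)I$.

A \emph{generator} is a continuous convex function $\Phi:[0,\infty)\to\R$.
Thus $\Phi(0)<\infty$ is part of the definition. The quantities $\DPhi$,
$\IPhi$ and $J_\Phi$ are linear in $\Phi$. We use three standard consequences
of Jensen's inequality (see \cite{liese}): $\DPhi(q\|p)$ is nonnegative, it is
convex in $q$, and $\IPhi(U;B)\leq\IPhi(U;AB)$.

\section{The $\Phi$-mutual information $\IPhi$}\label{sec:Phi-MI}

\subsection{Representation as an expectation}

For a generator $\Phi$, let
\[
    g_\Phi(t)\defeq\frac{\Phi(t)-\Phi(0)}{t}+\Phi(0)-\Phi(1),\qquad t>0.
\]
By convexity $g_\Phi$ is nondecreasing, and $g_\Phi(1)=0$. Hence
\begin{equation}\label{eq:g-infinity}
    g_\Phi(\infty)\defeq\lim_{t\to\infty}g_\Phi(t)
    =\lim_{t\to\infty}\frac{\Phi(t)}{t}+\Phi(0)-\Phi(1)
\end{equation}
exists in $[0,+\infty]$. The next lemma restates the classical upper bound on a
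$\Phi$-divergence (see \cite{liese}) and an identity of Zv\'arov\'a
\cite{zvarova}.

\begin{lemma}\label{lem:expectation}
For every generator $\Phi$, we have $\IPhi(U;A)\leq g_\Phi(\infty)$. If $A$ is
a function of $U$, then
\begin{equation}\label{eq:deterministic}
    \IPhi(U;A)=\E\left[g_\Phi\left(\frac1{p(A)}\right)\right].
\end{equation}
\end{lemma}

\begin{proof}
Subtracting a constant from $\Phi$ changes neither $\IPhi$ nor $g_\Phi$, so
assume $\Phi(0)=0$. With $L(u,a)\defeq p(a|u)/p(a)$,
\[
    \IPhi(U;A)
    =\sum_{u,a:\,p(u,a)>0}p(u,a)\frac{\Phi(L(u,a))}{L(u,a)}-\Phi(1)
    =\E\left[g_\Phi\left(\frac{p(A|U)}{p(A)}\right)\right].
\]
Both claims follow.
\end{proof}

\subsection{The class $\mathscr G$}

\begin{definition}[\cite{wang}]
A smooth convex function $\Phi$ on $(0,\infty)$ belongs to $\mathscr G$ if it
is not affine and $t^2\Phi''(t)$ is concave.
\end{definition}

The following facts are from \cite[Lemma~7]{wang}. We include the proof.

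\begin{lemma}\label{lem:G}
Let $\Phi\in\mathscr G$ and $\Phi(0)<\infty$. Then $t\Phi''(t)$ is
nonincreasing and has a limit $c_\Phi\in[0,\infty)$ as $t\to\infty$. The
function $\Psi(t)\defeq\Phi(t)-c_\Phi t\ln t$ is a generator, satisfies
$\Psi(t)=o(t\ln t)$, and is affine or lies in $\mathscr G$.
\end{lemma}

\begin{proof}
The function $h(t)\defeq t^2\Phi''(t)$ is nonnegative and concave, so it stays
concave if we set $h(0)=0$. Its chord slope $h(t)/t=t\Phi''(t)$ therefore
decreases to some $c_\Phi\geq0$. Thus $t\Psi''(t)=t\Phi''(t)-c_\Phi$ is
nonnegative and tends to zero. Hence $\Psi$ is convex, and integrating twice
gives $\Psi(t)=o(t\ln t)$. Finally, $t^2\Psi''(t)=h(t)-c_\Phi t$ is concave.
\end{proof}

\section{Private-randomness-assisted $\wIPhi$}\label{sec:private}

\subsection{The dichotomy}

\begin{theorem}\label{thm:main}
Let $\Phi(t)=ct\ln t+\Psi(t)$, where $c\geq0$ and $\Psi$ is a generator with
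$\Psi(t)=o(t\ln t)$ as $t\to\infty$. Then, for all $X,Y$,
\[
    \hIPhi(X;Y)=c(\ln2)I(X;Y)+g_\Psi(\infty),
\]
where both sides may be $+\infty$.
\end{theorem}

\begin{proof}
Write $g\defeq g_\Psi$ and $C\defeq c(\ln2)I(X;Y)$. Let $W_1,W_2$ be as in the
definition of $\hIPhi$, and put $A\defeq W_1X$ and $B\defeq W_2Y$. Shannon's
mutual information satisfies $I(A;B)=I(X;Y)$ and
\[
    I(U;A)+I(U;B)-I(U;AB)=I(A;B)-I(A;B|U).
\]
By linearity in $\Phi$, for every $U$,
\begin{equation}\label{eq:split}
    J_\Phi(U;A,B)=C-c(\ln2)I(A;B|U)+I_\Psi(U;A)+I_\Psi(U;B)-I_\Psi(U;AB).
\end{equation}

\emph{Upper bound.} We have $I(A;B|U)\geq0$ and
$I_\Psi(U;B)\leq I_\Psi(U;AB)$, and Lemma~\ref{lem:expectation} gives
$I_\Psi(U;A)\leq g(\infty)$. Hence $\hIPhi(X;Y)\leq C+g(\infty)$.

\emph{Lower bound.} Fix a positive integer $n$, and an integer $\lambda\geq2$
with $\lambda\geq n/p(x,y)$ whenever $p(x,y)>0$. Let $W_1$ and $W_2$ be uniform
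on $[n]$ and $[m]$, independent of each other and of $(X,Y)$. Take $U=AB$, so
that $I(A;B|U)=0$. By \eqref{eq:split}, \eqref{eq:deterministic} and the
monotonicity of $g$,
\begin{align}
    \hIPhi(X;Y)
    &\geq C+\E\left[g\left(\frac{n}{p(X)}\right)+g\left(\frac{m}{p(Y)}\right)
       -g\left(\frac{nm}{p(X,Y)}\right)\right]\nonumber\\
    &\geq C+g(n)+g(m)-g(\lambda m).\label{eq:one-step}
\end{align}
Average \eqref{eq:one-step} over the $k$ values
$m=1,\lambda,\dots,\lambda^{k-1}$. The last two terms telescope and $g(1)=0$,
so
\[
    \hIPhi(X;Y)\geq C+g(n)-\frac{g(\lambda^k)}{k}.
\]
Since $\Psi(t)=o(t\ln t)$, we have $g(\lambda^k)=o(k)$. Letting $k\to\infty$
gives $\hIPhi(X;Y)\geq C+g(n)$. Now let $n\to\infty$.
\end{proof}

The theorem of Wang and Gohari is a special case.

\begin{corollary}[{\cite[Theorem~15]{wang}}]\label{cor:dichotomy}
Let $\Phi\in\mathscr G$ and $\Phi(0)<\infty$. Then
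$c_\Phi\defeq\lim_{t\to\infty}t\Phi''(t)$ is finite, the function
$\Psi(t)\defeq\Phi(t)-c_\Phi t\ln t$ is convex and is affine or in
$\mathscr G$, and $\ell_\Phi\defeq\lim_{t\to\infty}\Psi(t)/t$ exists in
$\R\cup\{+\infty\}$. Moreover:
\begin{enumerate}[\rm (i)]
\item if $\ell_\Phi<\infty$, then
$K_\Phi\defeq\ell_\Phi+\Psi(0)-\Psi(1)$ is nonnegative and, for all $X,Y$,
\[
    \hIPhi(X;Y)=c_\Phi(\ln2)I(X;Y)+K_\Phi;
\]
\item if $\ell_\Phi=+\infty$, then $\hIPhi(X;Y)=+\infty$ for all $X,Y$.
\end{enumerate}
\end{corollary}

\begin{proof}
Lemma~\ref{lem:G} gives the claims about $c_\Phi$ and $\Psi$ and shows that
Theorem~\ref{thm:main} applies. By \eqref{eq:g-infinity}, $\ell_\Phi$ exists
and $g_\Psi(\infty)=\ell_\Phi+\Psi(0)-\Psi(1)\geq0$.
\end{proof}

Wang and Gohari ask how $\hIPhi$ behaves for generators outside the classes
they study \cite[Section~VII]{wang}. Taking $c=0$ in Theorem~\ref{thm:main}
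answers this for every generator with $\Phi(t)=o(t\ln t)$: the quantity
$\hIPhi$ is the constant $g_\Phi(\infty)$.

\begin{example}
Total variation, $\Phi(t)=|t-1|/2$, has $\hIPhi\equiv1$. Triangular
discrimination, $\Phi(t)=(t-1)^2/(t+1)$, has $\hIPhi\equiv2$. Neither generator
is in $\mathscr G$.
\end{example}

\subsection{Comparison with the original proof}

We take from \cite{wang} the decomposition $\Phi=c_\Phi t\ln t+\Psi$, the bound
on the $\Psi$-part by $g_\Psi(\infty)$, and the use of uniform private
randomness. That paper also uses the growth estimate $\Psi(t)=o(t\ln t)$ for
its lower bound in the infinite regime. There are two differences.

First, the proof in \cite{wang} passes through a convexity lemma, the optimizer
theorem, the closed form, and monotonicity and self-information bounds for
$\wIPhi$. Identity \eqref{eq:split} holds for each $U$ separately, so the upper
bound needs none of these, and the lower bound needs only one feasible $U$.

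Second, \cite{wang} gives both terminals $n$ equally likely values and is led
to the expression $2g(n)-g(n^2)$. When $g$ is unbounded this is a difference of
divergent terms, which is handled by a separate argument by contradiction. In
\eqref{eq:one-step}, the gain $g(n)$ stays fixed while the loss
$g(\lambda m)-g(m)$ averages to zero. Whether $g$ is bounded never matters.

The next example shows that Theorem~\ref{thm:main} reaches generators for which
the closed form fails.

\begin{example}\label{ex:hinge}
Let $\Phi(t)=\max\{t-2,0\}$, and let $X,Y$ be independent fair bits. By
\eqref{eq:deterministic},
\[
    \IPhi(X;X)+\IPhi(Y;Y)-\IPhi(XY;XY)=2g_\Phi(2)-g_\Phi(4)=-\tfrac12.
\]
This is not $\wIPhi(X;Y)$, since a constant $U$ gives $\wIPhi(X;Y)\geq0$.
Theorem~\ref{thm:main} still applies and gives $\hIPhi\equiv1$.
\end{example}

\section{Computation of $\wIPhi$}\label{sec:computation}

Following \cite{wang}, put $\IPhi(U;A|Z)\defeq\IPhi(U;AZ)-\IPhi(U;Z)$ and
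\[
    J_\Phi(U;X,Y|Z)\defeq\IPhi(U;X|Z)+\IPhi(U;Y|Z)-\IPhi(U;XY|Z).
\]
The conditional quantity $\wIPhi(X;Y|Z)$ is the supremum of $J_\Phi(U;X,Y|Z)$
over $p_{U|XYZ}$.

\begin{definition}
Let $\mathscr G^{*}$ be the class of generators $\Phi$ that are twice
differentiable on $(0,\infty)$ with $t\Phi''(t)$ nonincreasing.
\end{definition}

By Lemma~\ref{lem:G}, $\mathscr G^{*}$ contains every $\Phi\in\mathscr G$ with
$\Phi(0)<\infty$. It also contains other functions. For instance,
$\Phi(t)=t\ln\frac{2t}{1+t}$ has $t\Phi''(t)=(1+t)^{-2}$, while
$t^2\Phi''(t)=t/(1+t)^2$ is not concave. The next two results therefore contain
\cite[Theorem~13 and Corollary~14]{wang}.

\begin{theorem}\label{thm:optimizer}
If $\Phi\in\mathscr G^{*}$, then $\wIPhi(X;Y|Z)$ is attained by some $U$ with
$H(XY|UZ)=0$.
\end{theorem}

See the appendix for the proof.

\begin{corollary}
If $\Phi\in\mathscr G^{*}$, then
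$\wIPhi(X;Y)=\IPhi(X;X)+\IPhi(Y;Y)-\IPhi(XY;XY)$.
\end{corollary}

\begin{proof}
Theorem~\ref{thm:optimizer} with $Z$ constant gives an optimal $U$ that
determines $XY$. By \eqref{eq:deterministic}, $\IPhi(U;A)=\IPhi(A;A)$ for each
$A\in\{X,Y,XY\}$.
\end{proof}

\section{Future work}

\textbf{Other generators.} Theorem~\ref{thm:main} requires that $\Phi$ remain
convex after its $t\ln t$ part is removed. It does not determine $\hIPhi$ when
this fails, or when $\Phi$ grows faster than $t\ln t$.

\textbf{The scope of the optimizer theorem.} Example~\ref{ex:hinge} shows that
Theorem~\ref{thm:optimizer} needs some assumption beyond convexity. We do not
know whether monotonicity of $t\Phi''(t)$ is necessary among smooth generators.

\appendices
\section{Proof of Theorem~\ref{thm:optimizer}}

The plan of revealing $X$ and then $Y$ is that of \cite{wang}. We justify each
step by comparing the rescaled generators
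\[
    \Phi_r(t)\defeq\frac{\Phi(rt)}{r},\qquad r>0.
\]
Since $t\Phi_r''(t)=rt\,\Phi''(rt)$, each $\Phi_r$ is in $\mathscr G^{*}$, and
$\Phi_r-\Phi_s$ is convex for $r\leq s$. A divergence with a convex generator
is nonnegative, so
\begin{equation}\label{eq:monotone}
    D_{\Phi_r}\geq D_{\Phi_s}\qquad\text{for }r\leq s.
\end{equation}
These generators arise in a known chain rule (see, e.g.,
\cite[Lemma~7.3]{chain}). For $q_{XY}\ll p_{XY}$,
\begin{equation}\label{eq:chain}
    \DPhi(q_{XY}\|p_{XY})-\DPhi(q_X\|p_X)
    =\sum_{x:\,q(x)>0}q(x)\,D_{\Phi_{q(x)/p(x)}}(q_{Y|x}\|p_{Y|x}).
\end{equation}
Indeed, with $r=q(x)/p(x)$, the contribution of $x$ to either side is
\[
    p(x)\bigg[\sum_yp(y|x)\,\Phi\bigg(r\,\frac{q(y|x)}{p(y|x)}\bigg)
    -\Phi(r)\bigg]
\]
if $q(x)>0$, and zero otherwise.

For laws $q\ll p$ of a pair $(X,Y)$, define
\[
    \Delta_\Phi(q\|p)\defeq\DPhi(q_X\|p_X)+\DPhi(q_Y\|p_Y)-\DPhi(q\|p).
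\]

\begin{lemma}\label{lem:reveal}
If $\Phi\in\mathscr G^{*}$, then
$\Delta_\Phi(q\|p)\leq\sum_{x,y}q(x,y)\,\Delta_\Phi(\delta_{(x,y)}\|p)$, where
the sum is over the support of $q$.
\end{lemma}

\begin{proof}
With sums over $q(x)>0$, we have
\begin{align*}
    \Delta_\Phi(q\|p)
    &=\DPhi(q_Y\|p_Y)-\sum_xq(x)\,D_{\Phi_{q(x)/p(x)}}(q_{Y|x}\|p_{Y|x})\\
    &\leq\sum_xq(x)\Big[\DPhi(q_{Y|x}\|p_Y)
        -D_{\Phi_{1/p(x)}}(q_{Y|x}\|p_{Y|x})\Big]\\
    &=\sum_xq(x)\,\Delta_\Phi(\delta_x\otimes q_{Y|x}\|p).
\end{align*}
Both equalities are \eqref{eq:chain}. The inequality uses convexity of $\DPhi$
for the first term, and \eqref{eq:monotone} with $q(x)\leq1$ for the second.
Now apply the same inequality, with $X$ and $Y$ interchanged, to each
$\delta_x\otimes q_{Y|x}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:optimizer}]
The objective has the form $\sum_up(u)F(p_{XYZ|u})$, with $F$ continuous on the
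compact set of laws $q\ll p_{XYZ}$. Its attainable values are the numbers $s$
for which $(p_{XYZ},s)$ lies in the convex hull of the graph of $F$. This hull
is compact, so a maximizer $U$ exists.

For $p(u,z)>0$, let $r(u,z)\defeq p(z|u)/p(z)$. Apply \eqref{eq:chain} to
$p_{ZA|u}$ and $p_{ZA}$ for each $A\in\{X,Y,XY\}$, and average over $u$. This
gives
\begin{equation}\label{eq:conditional}
    J_\Phi(U;X,Y|Z)=\sum_{u,z}p(u,z)\,
    \Delta_{\Phi_{r(u,z)}}(p_{XY|uz}\|p_{XY|z}).
\end{equation}

We now use the standard functional representation of a channel
\cite[Appendix~B]{elgamal}. Let $V=(V_{uz})$ be an array, independent of
$(U,Z)$, whose entries have laws $V_{uz}\sim p_{XY|uz}$. Setting
$(X,Y)=V_{UZ}$ preserves the joint law of $(U,X,Y,Z)$, and $U'\defeq UV$
satisfies $H(XY|U'Z)=0$. Since $p(z|u,v)=p(z|u)$, passing from $U$ to $U'$
leaves the ratio $r(u,z)$ unchanged. Identity \eqref{eq:conditional} for $U'$
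therefore reads
\[
    J_\Phi(U';X,Y|Z)=\sum_{u,z}p(u,z)\sum_{x,y}p(x,y|u,z)\,
    \Delta_{\Phi_{r(u,z)}}(\delta_{(x,y)}\|p_{XY|z}).
\]
By Lemma~\ref{lem:reveal}, applied to each $\Phi_{r(u,z)}$, this is at least
$J_\Phi(U;X,Y|Z)$. Hence $U'$ is also a maximizer.
\end{proof}

\end{document}
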